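# Exact Separation of Bulk and Interface Scattering by δ-layers in Giant Magnetoresistance Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moving an impurity δ-layer through a spin-valve has so far given qualitative information on where spin-dependent scattering takes place. We prove that, within Boltzmann theory, such scans determine the scattering. The areas under them obey a sum rule that holds for arbitrary bands and arbitrary unknown interfaces, with vertex corrections and spin mixing included. It gives the bulk scattering of each spin and the current distribution by linear algebra, provided that a combination of the dopants scatters as the host does. For a symmetric valve with free-electron bands, the shapes of the scans then fix the spin- and angle-resolved transmission and reflection probabilities of the interface. We also prove uniqueness and stability for arbitrarily graded disorder, and give a necessary and sufficient condition for uniqueness under quantum confinement.

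---

The resistance of a thin metal film depends on scattering both inside it and at its surfaces, and telling the two apart has been a problem since the work of Fuchs [1]. The question became pressing with the discovery of giant magnetoresistance (GMR), where either kind of scattering may supply the spin dependence [2]. For current perpendicular to the planes, the two contributions often add as series resistors and can be separated [3]. For current in the plane they do not add. The usual procedure is to fit the model of Camley and Barnaś [4], or that of Hood and Falicov [5], with an assumed form for the interface coefficients. The bulk parameters obtained then depend on that assumption.

Several experiments have sought a more direct answer. Parkin dusted the interfaces with a second ferromagnet [6], Gurney *et al.* extracted spin-dependent mean free paths from backed spin-valves [7], and Bailey *et al.* proposed a way to isolate channeling [8]. Marrows and Hickey moved sub-monolayer δ-layers of many elements through a Co/Cu/Co valve [9]. They found that the GMR depends strongly on the position of the dopant and on its spin asymmetry $\alpha=\rho_\downarrow/\rho_\uparrow$. They drew qualitative conclusions from these curves, but did not extract the scattering of the undoped valve.

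The closest theoretical work is that of Zahn *et al.* [10] and of Zahn, Binder and Mertig [11]. The latter reproduced the observed trends from first principles, including vertex corrections. These calculations start from an assumed distribution of defects, and the weight of the interface scattering is chosen by hand. Inverse methods exist for finding impurity concentrations from the energy-dependent conductance of quantum devices [12]. We know of no result showing that δ-layer data determine bulk and interface scattering separately.

In this Letter we solve that inverse problem. We first eliminate the interfaces exactly and obtain the bulk scattering. We then recover the interfaces, and finally treat graded and quantum-confined layers. All the results are analytical.

Consider homogeneous layers $\ell$ of thickness $t_\ell$, stacked along $z$, with collinear moments. The linearized Boltzmann equation, the current density per unit field, and the sheet conductance are

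$$v_z\partial_z g+C_\ell\, g=v_E,\qquad j(z)=\langle v_E,g\rangle,\qquad G=\int j\,dz .\tag{1}$$

Here $g$ is the deviation from equilibrium and $v_E$ is the velocity along the in-plane field. The product $\langle f,g\rangle=\sum_k w_kf_kg_k$ is the Fermi surface sum over band, spin and wave vector, with $e^2$ included in the weights. We take it over any finite mesh that respects the symmetries and has $v_z\ne0$. The identities below do not depend on the mesh.

We assume a rotation axis along $z$, so that $g$ transforms as an in-plane vector and no charge accumulates. On such distributions the collision operator $C_\ell$ is symmetric, positive definite and invariant under $k\to-k$. It may contain scattering-in, interband and spin-mixing terms.

At each interface or outer surface, the outgoing states $k$ are fed by the incoming states $k'$:

$$J_kg_k=\sum_{k'}\Pi_{kk'}g_{k'},\qquad \Pi_{kk'}=\Pi_{-k',-k}\ge0,\tag{2}$$

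where $J_k=w_k|v_{z,k}|$. The row and column sums of $\Pi$ do not exceed the corresponding fluxes $J$. Otherwise $\Pi$ is arbitrary and unknown, and it need not conserve the parallel momentum.

This problem has a unique solution. By the Cauchy–Schwarz inequality, no boundary emits a larger flux of $g^2$ than it receives. Multiplying the source-free form of Eq. (1) by $g$ and integrating therefore gives $\int\langle g,Cg\rangle dz\le0$, so $g=0$. There are as many boundary conditions as integration constants, so a solution exists and depends smoothly on the parameters.

We shall also need reciprocity. Define the symmetric form $[f,g]=-\sum_kw_kf_{-k}g_k$. Then $[v_E,g]=j$, and in this form $C$ is symmetric and $v_z$ is antisymmetric. Let $f$ and $g$ both satisfy Eq. (2). Integrating $[f,v_z\partial_zg]$ by parts leaves at each boundary, up to a sign, the term

$$\sum_{k\ \rm out}J_kf_{-k}g_k-\sum_{k'\ \rm in}J_{k'}f_{-k'}g_{k'}=\sum_{kk'}(\Pi_{kk'}-\Pi_{-k',-k})f_{-k}g_{k'}=0 .$$

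Hence $\mathcal L=v_z\partial_z+C$ is symmetric in $\int[\cdot,\cdot]\,dz$. If $\mathcal Lg=\sigma$ and $G=\int[\sigma,g]\,dz$, small changes in the source and in the collisions give

$$\delta G=\int\big(2[\delta\sigma,g]-[g,\delta C\,g]\big)\,dz .\tag{3}$$

A δ-layer of element $X$, with areal density $n$ at depth $z_0$, adds $nC_X\delta(z-z_0)$ to $C$. We define its *scan* as

$$H_X(z_0)=-\left.\frac{\partial G}{\partial n}\right|_{n=0}=[g,C_Xg](z_0).\tag{4}$$

The derivative is at fixed thickness, so the reference is a control sample with a δ-layer of the host, as in Ref. [9]. To first order, doping both Co layers simply adds their scans.

Our one assumption about the host is that its bulk scattering is a linear combination of that of the dopants:

$$C_\ell=\sum_i c_{\ell i}\,C_i .\tag{5}$$

The unknown equivalent concentrations $c_{\ell i}$ may have either sign. In the usual description a scatterer in Co is specified by $\rho_\uparrow$ and $\rho_\downarrow$ alone. Equation (5) then holds for any two dopants with different $\alpha$, and the bulk resistivities of the host are $\rho_s=c_1\rho_{1s}+c_2\rho_{2s}$, where $\rho_{is}$ is the resistivity of dopant $i$ per unit concentration.

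Our first result is the following. *For any bands and any boundaries obeying Eq. (2), the current density in layer $\ell$ is*

$$2j(z)=\frac{\partial G}{\partial t_\ell}+\sum_ic_{\ell i}H_i(z),\tag{6}$$

*and the areas under the scans obey the sum rule*

$$\sum_{\ell,i}c_{\ell i}\int_\ell H_i\,dz=2G-DG,\qquad D=\sum_\ell t_\ell\frac{\partial}{\partial t_\ell}.\tag{7}$$

To prove this, stretch each element $dz$ to $\chi(z)\,dz$, keeping $C_\ell$ and $\Pi$ fixed. In the original coordinate the equation becomes $v_z\partial_zg+\chi Cg=\chi v_E$, with $G=\int[\chi v_E,g]\,dz$. Equation (3) gives $\delta G/\delta\chi(z)=2j-[g,C_\ell g]$ at $\chi=1$.

The stretched layers are still homogeneous, so $G$ depends on $\chi$ only through the thicknesses $\int_\ell\chi\,dz$. The same derivative therefore equals $\partial G/\partial t_\ell$. Inserting Eqs. (4) and (5) gives Eq. (6), and integrating over the stack gives Eq. (7).

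The tools here are old. Equation (3) is the adjoint perturbation formula of neutron transport [13], where dilations are also traded for changes of density [14]. For a single film, scaling in the ratio of thickness to mean free path underlies the theory of the temperature coefficient of resistance [15]. What δ-layers add is that every term of Eq. (7) except the $c_{\ell i}$ becomes measurable, while $\Pi$ and the band structure do not appear.

We now apply the sum rule to a Co/Cu/Co valve, with dopants 1 and 2 in the Co and dopant 3 in the Cu. Equation (7) for a plain film of the same Cu gives $c_3$. Let $M=G_P/G_{AP}-1$ be the GMR, where P and AP denote parallel and antiparallel moments, and define the measured areas

$$r_i=-\int\frac{\partial\ln G_{AP}}{\partial n_i}\,dz,\qquad m_i=\int\frac{\partial M}{\partial n_i}\,dz .$$

The sum rules for the two alignments are equivalent to $\sum c_ir_i=2-D\ln G_{AP}$ and $\sum c_im_i=DM$. With $U=2-D\ln G_{AP}-c_3r_3$ and $V=DM-c_3m_3$, their solution is

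$$c_1=\frac{Um_2-Vr_2}{r_1m_2-r_2m_1},\qquad c_2=\frac{Vr_1-Um_1}{r_1m_2-r_2m_1}.\tag{8}$$

This is the bulk scattering of both spins, obtained without a model of the interface. Equation (6) then turns the scans into a depth profile of the current.

The denominator in Eq. (8) is itself measured. Suppose that, averaged over depth, both dopants raise the resistance, while the first lowers the GMR and the second raises it. The denominator is then a sum of two positive terms and cannot vanish. The results of Ref. [9] suggest Mo and Ni as such a pair.

Every further stack of the same materials gives more linear equations for the same unknowns, even if its interfaces are different. These can be used to test Eq. (5), or to accommodate more dopants if two do not suffice.

We turn next to the interfaces, for which we need a band model. As in Ref. [5], we take free electrons with a common mass $m$, known Fermi radii that depend on layer and spin, and isotropic relaxation times $\tau$ without spin mixing. Each spin $s$ and magnitude $k$ of the parallel wave vector then defines an independent channel. Write $v=|v_z|$ and $g=v_E\phi_\pm$ for the two directions of travel. Equations (1) and (4) become

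$$\pm v\,\partial_z\phi_\pm+\phi_\pm/\tau=1,\qquad j_s=\int\frac{d\omega}{v}(\phi_++\phi_-),\qquad H_s=2\int\frac{d\omega}{v}\,\phi_+\phi_- ,\tag{9}$$

with $d\omega=e^2\hbar k^3dk/8\pi^2m^2$.

A dopant has $H_X=\gamma_\uparrow H_\uparrow+\gamma_\downarrow H_\downarrow$, where the scattering rates per unit concentration $\gamma_s$ are taken as known from dilute alloys. Two dopants thus give $H_\uparrow$ and $H_\downarrow$ separately in the Co. A nonmagnetic dopant in the Cu gives only $H_\uparrow+H_\downarrow$. The relaxation times are known from the sum rule.

Let the valve be mirror symmetric, with Co layers of thickness $t$, and let $x$ be the distance from the Co/Cu interface into the Co. Denote the values of $\phi$ arriving at the interface from the Co and from the Cu by $u$ and $y$. Denote those leaving into the Co and into the Cu by $f$ and $h$. The boundary conditions are

$$f=Ru+Ty,\qquad h=Tu+R'y,\qquad \phi_-(t)=p\,\phi_+(t).\tag{10}$$

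The probabilities $T$, $R$, $R'$ and the outer specularity $p$ are *arbitrary functions of spin and $k$*. The diffusely scattered fractions are $1-T-R\ge0$ and $1-T-R'\ge0$. Where a channel does not propagate on one side, $T=0$.

Our second result is as follows. *The P and AP scans on any open interval of the Co and any open interval of the Cu determine $p$. They also determine $T$, $R$ and $R'$ for both spins, at almost every $k$ that contributes to $G_P-G_{AP}$. The one exception occurs where $T_\uparrow=T_\downarrow=0$: there $R'_\uparrow$ and $R'_\downarrow$ are determined up to their interchange.*

The first step is to recover the distribution function. Put $\kappa=1/v\tau$, which increases from the inverse mean free path $1/\lambda$ to infinity as $k$ increases. In a layer of thickness $t$,

$$\phi_+=\tau(1-Ae^{-\kappa x}),\qquad \phi_-=\tau(1-Be^{-\kappa(t-x)}).$$

The amplitudes $A(k)$ and $B(k)$ are bounded, since $\phi_\pm$ lies between zero and the largest $\tau$ in the stack. The product of the two exponentials is independent of $x$, so

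$$H_s(x)={\rm const}-2\tau^2\int\frac{d\omega}{v}\Big[Ae^{-\kappa x}+Be^{-\kappa(t-x)}\Big].\tag{11}$$

This is the two-sided Laplace transform of a signed measure, and it is analytic for $0<{\rm Re}\,x<t$. Its values on a real interval fix it on a vertical line in this strip. There it is the Fourier transform of a finite measure, and so determines that measure. The part with positive decay rates gives $A$, and the part with negative rates gives $B$, because $d\omega/v$ has a known positive density in $\kappa$.

We therefore know $\phi_\pm$ for each spin in the Co, and hence $p$, $u$ and $f$. For a channel that is closed in the Cu this already gives $R=f/u$. In the Cu we know only the sum of $y$ over spin, and the second step is to separate its two terms.

A round trip through the Co gives $u=u^0+\beta f$, with the known quantities

$$u^0=\tau(1-e^{-\kappa t})(1+pe^{-\kappa t})>0,\qquad \beta=pe^{-2\kappa t}<1 .$$

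Solving Eq. (10), we find

$$f=f^0+\theta y,\quad h=\theta u^0+(R'+\beta T\theta)\,y,\quad \theta=\frac{T}{1-\beta R},\quad f^0=\frac{Ru^0}{1-\beta R}.\tag{12}$$

Crossing the spacer turns $h$ into $b+Eh$, where $E=e^{-\kappa_{\rm Cu}t_{\rm Cu}}$ and $b=\tau_{\rm Cu}(1-E)>0$. Put $\zeta=E(R'+\beta T\theta)$. Since $R+T\le1$ we have $\beta\theta\le1$, and so $0\le\zeta\le E(R'+T)<1$. For a spin that is closed in the Co, the terms containing $\theta$ are absent.

Label the spin by whether it is majority or minority in the adjacent Co layer. Write $Y_s$ for the value of $y$ in the P state and $y_s$ for that in the AP state. Mirror symmetry gives

$$Y_s=b+E\theta_su^0_s+\zeta_sY_s,\qquad y_{-s}=b+E\theta_su^0_s+\zeta_sy_s .\tag{13}$$

Define $\Delta=Y_\uparrow-Y_\downarrow$, $d_\uparrow=Y_\uparrow-y_\uparrow$ and $d_\downarrow=y_\downarrow-Y_\downarrow$. Subtracting the two equations in (13) gives $\Delta=d_\uparrow+\zeta_\downarrow d_\downarrow=d_\downarrow+\zeta_\uparrow d_\uparrow$. Hence

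$$d_s=\frac{1-\zeta_{-s}}{1-\zeta_\uparrow\zeta_\downarrow}\,\Delta,\qquad q\equiv d_\uparrow+d_\downarrow-\Delta=(1-\zeta_s)\,d_s .\tag{14}$$

If $\Delta=0$, both $d_s$ vanish, and this $k$ carries the same current in both alignments. We may therefore take $\Delta\ne0$. Then $q$ and both $d_s$ are nonzero and have the sign of $\Delta$.

The Cu scans give $S=Y_\uparrow+Y_\downarrow$ and $\eta=S-y_\uparrow-y_\downarrow=d_\uparrow-d_\downarrow$. The Co scans give $\theta_\uparrow d_\uparrow=f^P_\uparrow-f_\uparrow^{AP}$ and $\theta_\downarrow d_\downarrow=f^{AP}_\downarrow-f_\downarrow^{P}$. We thus know $K_s=Eu^0_s\theta_sd_s$.

By Eqs. (13) and (14), $K_s=Y_sq-bd_s$. The sum and difference of these two relations are

$$K\equiv K_\uparrow+K_\downarrow=(S-b)q-b\Delta,\qquad N\equiv K_\uparrow-K_\downarrow+b\eta=q\Delta .$$

Eliminating $q$ leaves $b\Delta^2+K\Delta-(S-b)N=0$. Since $N>0$ and $S\ge2b$, its two roots have opposite signs. If either spin is transmitted, $K$ is nonzero and has the sign of $\Delta$, which selects the root:

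$$\Delta=\frac{{\rm sgn}(K)\sqrt{K^2+4b(S-b)N}-K}{2b}.\tag{15}$$

We now obtain in turn $q=N/\Delta$, $d_{\uparrow,\downarrow}=(q+\Delta\pm\eta)/2$, $Y_{\uparrow,\downarrow}=(S\pm\Delta)/2$ and $\zeta_s=1-q/d_s$. The known products $\theta_sd_s$ give $\theta_s$, and then $f^0_s=f^P_s-\theta_sY_s$. Inverting Eq. (12) for each spin,

$$R=\frac{f^0}{u^0+\beta f^0},\qquad T=\theta(1-\beta R),\qquad R'=\frac{\zeta}{E}-\beta T\theta .\tag{16}$$

If neither spin is transmitted, then $K=0$ and $R=f/u$. The two roots are related by $(\Delta,q,d_s)\to(-\Delta,-q,-d_{-s})$, which interchanges $\zeta_\uparrow$ and $\zeta_\downarrow$. This completes the proof.

One may also ask what happens when the layers are not homogeneous, so that there is no sharp distinction between bulk and interface. Keep the free-electron model, now with known coefficients in Eq. (10). Let the rates $a_s(z)=1/\tau_s(z)$ be arbitrary functions, bounded above and away from zero, and independent of spin in the spacer. Mirror symmetry is not needed.

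Our third result is that *the scans in a single alignment determine $a_\uparrow(z)$ and $a_\downarrow(z)$. More precisely, suppose that the scans $H_\uparrow$ and $H_\downarrow$ in the Co, and $H_\uparrow+H_\downarrow$ in the Cu, differ by at most $\epsilon$ for two profiles $a_s$ and $\tilde a_s$. Let $\Lambda$ bound the integral of each rate over the stack. Then, for each spin and each layer,*

$$\iint dz\,dz'\left(\int_{z'}^{z}(a_s-\tilde a_s)\,dz''\right)^2\le\frac{4\Lambda\epsilon}{\Omega},\qquad \Omega=\int\frac{d\omega}{v^4}\,e^{-\Lambda/v}.\tag{17}$$

The proof uses convexity, in the manner of the Hohenberg–Kohn–Mermin theorem [16]. Integrating Eq. (9) backwards along the electron trajectories, through any number of reflections and transmissions, expresses $G$ as a sum over free flights:

$$G=\int dW\,e^{-L},\qquad L=\int a_s(z)\,\psi(z)\,dz .\tag{18}$$

Here $\psi(z)\,dz$ is the time that the flight spends in $dz$. The weight $dW$ is non-negative and independent of $a_s$. A direct flight from $z'$ to $z$ within one layer has $dW=d\omega\,dz\,dz'/v^2$, and $\psi=1/v$ between its ends.

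The scan $H_s$ is the sum of $\psi e^{-L}$ over flights of spin $s$. Therefore

$$\sum_s\int(a_s-\tilde a_s)(\tilde H_s-H_s)\,dz=\int dW\,(L-\tilde L)(e^{-\tilde L}-e^{-L}).$$

In the spacer the left side involves only the spin sum of the scans, so the left side is at most $4\Lambda\epsilon$. By the mean value theorem, the integrand on the right is at least $(L-\tilde L)^2e^{-\max(L,\tilde L)}$. Keeping only the direct flights, for which $L,\tilde L\le\Lambda/v$, gives Eq. (17). Setting $\epsilon=0$ gives uniqueness.

The true profile is thus the unique minimizer of the convex functional $G[\tilde a]+\sum_s\int\tilde a_sH_s\,dz$, so a reconstruction cannot be trapped in a false minimum. The constants in Eq. (17) do not depend on how sharply the scattering is peaked. If the bands are matched and $T=1$, with all interfacial disorder represented by peaks in $a_s$, the same proof gives Eq. (17) across the whole valve.

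Equation (18) also relates the scans to finite doses. A δ-layer multiplies the contribution of each flight by $e^{-n\gamma_s\psi}$. Using $\xi=\sum_{l\ge1}(1-e^{-\xi})^l/l$ and monotone convergence, we have for any dose $n_0$

$$H_X=\frac1{n_0}\sum_{l\ge1}\frac1l\sum_{i=0}^l(-1)^i\binom li\,G(in_0).\tag{19}$$

The first term is the ordinary finite difference. Each term in $l$ is non-negative, so the partial sums are increasing lower bounds on the scan.

A related argument covers the quantum-confined theory of Ref. [11]. There the states extend over the whole structure, and the Boltzmann equation is $Cg=v_E$ with $C=\sum_\mu c_\mu C_\mu$ positive definite. The index $\mu$ labels both the species and the atomic plane, and $c_\mu>0$. The symmetric operators $C_\mu$ include vertex corrections and site-dependent potentials. The scans are $H_\mu=-\partial G/\partial c_\mu=\langle g,C_\mu g\rangle$.

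*These scans determine the concentrations $c_\mu$ if and only if the vectors $C_\mu g$ are linearly independent.* To see this, take a second set $\tilde c_\mu$ and put $e=\tilde g-g$. Then $(C-\tilde C)\tilde g=Ce$ and $(C-\tilde C)g=\tilde Ce$, so

$$\sum_\mu(c_\mu-\tilde c_\mu)(\tilde H_\mu-H_\mu)=\langle e,(C-\tilde C)(g+\tilde g)\rangle=\langle e,(C+\tilde C)e\rangle .\tag{20}$$

Equal scans force $e=0$, and hence $\sum_\mu(c_\mu-\tilde c_\mu)C_\mu g=0$. Conversely, a linear relation among the $C_\mu g$ gives a small change in the $c_\mu$ that leaves $g$ and all the scans unchanged. This is an exact test of whether the defect weights assumed in Ref. [11] could be measured.

We now compare with the observations of Marrows and Hickey, who singled out the opposite slopes for $\alpha<1$ and $\alpha>1$ as needing explanation. Return to the symmetric free-electron valve, and define $\Gamma_\uparrow=H^P_\uparrow-H^{AP}_\uparrow$ and $\Gamma_\downarrow=H^{AP}_\downarrow-H^P_\downarrow$ in the Co. The corresponding differences in $\phi_+$ and $\phi_-$ are $\theta_sd_se^{-\kappa x}$ and $p\,\theta_sd_se^{-\kappa(2t-x)}$. Equation (9) gives $v\,\partial_x(\phi_+\phi_-)=\phi_--\phi_+$. For a dilute δ-layer at $0<x<t$ it follows that

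$$\frac{\partial^2(G_P-G_{AP})}{\partial x\,\partial n}=\gamma_\uparrow F_\uparrow-\gamma_\downarrow F_\downarrow,\qquad F_s=-\frac{d\Gamma_s}{dx}=2\int\frac{d\omega}{v^2}\,\theta_sd_s\Big[e^{-\kappa x}-pe^{-\kappa(2t-x)}\Big].\tag{21}$$

Suppose that the majority spin is favored in every channel, $\Delta\ge0$, and that each spin is transmitted over some range of $k$ where $\Delta>0$. Then $\Gamma_s$ and $F_s$ are positive. At each depth, the slope changes sign exactly once as $\gamma_\downarrow/\gamma_\uparrow$ increases, at the value $F_\uparrow/F_\downarrow$.

The same condition guarantees that Eq. (8) can be used. Its denominator equals

$$\frac{\gamma_{1\uparrow}\gamma_{2\downarrow}-\gamma_{1\downarrow}\gamma_{2\uparrow}}{G_{AP}^2}\left(\int H^{AP}_\uparrow\int\Gamma_\downarrow+\int H^{AP}_\downarrow\int\Gamma_\uparrow\right),$$

with the integrals taken over the Co. This is nonzero for any two dopants of different $\alpha$.

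In the simplest case [4] the Fermi radii are equal, $R=R'=p=0$, and $T_s$ is independent of angle. Then $\alpha=\gamma_\downarrow/\gamma_\uparrow$, $\theta_s=T_s$ and $d_s=\Delta=E(T_\uparrow u^0_\uparrow-T_\downarrow u^0_\downarrow)$. Take $\tau_\uparrow\ge\tau_\downarrow$ and $T_\uparrow\ge T_\downarrow>0$, with at least one spin asymmetry present. Equation (21) then gives $F_\uparrow/F_\downarrow\ge T_\uparrow/T_\downarrow$, with equality as $x\to0$.

Every dopant with $\alpha<1$ therefore gives a magnetoconductance that rises with depth throughout the Co. Every dopant with $\alpha>T_\uparrow/T_\downarrow$ gives one that initially falls. These are opposite slopes of the kind reported for Mo and Zr. The decay lengths in Eq. (21) extend up to the mean free path, so a range of 10–20 Å is compatible with an atomically sharp interface. The comparison is qualitative, since Ref. [9] reports the GMR ratio at finite dose. We have not explained its other two highlighted effects, the enhancements by Fe and Ni behind the interface and by deeply buried Cu. Reference [11] treats the latter in terms of quantum confinement.

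The results have three practical limits. First, the published curves alone cannot be inverted, because Eq. (8) also needs absolute conductances and thickness derivatives. Second, Eqs. (6)–(19) are semiclassical and treat a dopant as scattering in the same way throughout a layer. This may fail in the atomic planes next to an interface, and the scans must then be extrapolated from the interior. Third, although Eqs. (8) and (17) are stable against errors in the data, the Laplace inversion of Eq. (11) is ill conditioned. The angular resolution reached in practice will be limited by noise.

In conclusion, δ-layer scans contain enough information to separate bulk from interface scattering for current in the plane. Their areas give the bulk scattering of each spin and the distribution of current, whatever the interfaces and the band structure. For a symmetric free-electron valve, their shapes give the interface probabilities that earlier analyses had to assume or parametrize. The samples needed are of the kind already grown in Ref. [9], with two dopants in the ferromagnet and one in the spacer, supplemented by a short thickness series and plain Cu films.

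---

[1] K. Fuchs, Proc. Cambridge Philos. Soc. **34**, 100 (1938).

[2] E. Y. Tsymbal and D. G. Pettifor, Solid State Phys. **56**, 113 (2001).

[3] J. Bass, J. Magn. Magn. Mater. **408**, 244 (2016); arXiv:1511.07387.

[4] R. E. Camley and J. Barnaś, Phys. Rev. Lett. **63**, 664 (1989).

[5] R. Q. Hood and L. M. Falicov, Phys. Rev. B **46**, 8287 (1992).

[6] S. S. P. Parkin, Phys. Rev. Lett. **71**, 1641 (1993).

[7] B. A. Gurney, V. S. Speriosu, J.-P. Nozieres, H. Lefakis, D. R. Wilhoit and O. U. Need, Phys. Rev. Lett. **71**, 4023 (1993).

[8] W. E. Bailey, S. E. Russek, X.-G. Zhang and W. H. Butler, Phys. Rev. B **72**, 012409 (2005).

[9] C. H. Marrows and B. J. Hickey, Phys. Rev. B **63**, 220405 (2001); arXiv:cond-mat/0005073.

[10] P. Zahn, J. Binder, I. Mertig, R. Zeller and P. H. Dederichs, Phys. Rev. Lett. **80**, 4309 (1998).

[11] P. Zahn, J. Binder and I. Mertig, *Impurity scattering and quantum confinement in giant magnetoresistance systems*, arXiv:cond-mat/0504634; see also Phys. Rev. B **68**, 100403 (2003).

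[12] S. Mukim *et al.*, *Disorder information from conductance: a quantum inverse problem*, arXiv:2007.12504.

[13] G. I. Bell and S. Glasstone, *Nuclear Reactor Theory* (Van Nostrand Reinhold, New York, 1970).

[14] M. Reed, K. Smith and B. Forget, Ann. Nucl. Energy **112**, 549 (2018).

[15] C. R. Tellier and A. J. Tosser, *Size Effects in Thin Films* (Elsevier, Amsterdam, 1982).

[16] P. Hohenberg and W. Kohn, Phys. Rev. **136**, B864 (1964); N. D. Mermin, Phys. Rev. **137**, A1441 (1965).
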